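\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BO}{\mathbb{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\bbinom}[2]{\genfrac{[}{]}{0pt}{}{\,#1\,}{\,#2\,}}
\DeclareMathOperator{\Hom}{Hom}
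\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cl}{cl}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title[categorification at all roots of unity]
{A categorification of tensor products and $R$-matrices at all roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We categorify tensor products of simple modules of the small quantum
group of $sl_2$, and the $R$-matrices on them, at every root of unity
$\xi\ne\pm1$. The categories are linear over $\C$, and the relations
$E^N=F^N=0$ hold for the functors. The construction also applies to
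dual Weyl modules with restricted highest weights in every
symmetrizable Kac-Moody type, at all but finitely many roots of unity.
It uses matrix factorizations over the algebras which categorify these
tensor products at generic $q$.
\end{abstract}

\section{Introduction}

Zheng \cite{Zh07} lifted tensor products of finite-dimensional simple
$U_q(sl_2)$-modules to categories of semisimple complexes on
Grassmannians, and lifted the $R$-matrices to complexes of functors.
In that theorem $q$ is an indeterminate. The quantum invariants of
three-manifolds come instead from a specialization $q=\xi$, where
$\xi^2$ has finite order $N$, and there the quantum group acquires the
relations $E^N=F^N=0$. A categorification at $\xi$ should therefore
have a Grothendieck group over a cyclotomic ring, and functors with
$\E^N\cong\F^N\cong0$. In the literature this has been achieved for
certain tensor products of $sl_2$-modules, when $N$ is prime and equal
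to the characteristic of the ground field \cite{KQS17}, \cite{QS18}.

We treat every $N\ge2$, in characteristic zero. In Section
\ref{sec:mod:cat} we obtain triangulated categories whose Grothendieck
groups are arbitrary tensor products of restricted dual Weyl modules
over $\Z[q^{\pm1}]/(\Phi_N(q^2))$. They carry functors which lift the
commutation relations, the Serre relations and the nilpotency of the
Chevalley generators. In Section \ref{sec:R:cat} we lift the
$R$-matrices to equivalences which satisfy the braid relations and
commute with these functors. For $sl_2$ this gives the statement of
Zheng's theorem, for the simple modules of the small quantum group, at
all roots of unity other than $\pm1$. The results hold for all $N\ge2$
in every simply-laced type, and under condition \eqref{eqn:N} in every
symmetrizable type.

The construction has two limitations. First, our functors lift
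$(q-q^{-1})E$ and $(q-q^{-1})F$, and we do not lift Lusztig's divided
powers. The factor $q-q^{-1}$ is nonzero at $\xi$, and it is a unit of
the cyclotomic ring unless $N$ is a prime power. Second, some bound on
the highest weights is necessary. For $sl_2$ we find the exact bound
in Section \ref{sec:mod:sl2}: it is $2N-1$, while the simple modules
have highest weight at most $N-1$.

Earlier work, and the origin of the ideas we use, are discussed at the
start of Sections \ref{sec:mod} and \ref{sec:R}.

\tableofcontents

\section{Preliminaries}

We follow \cite{Lu93} for quantum groups, \cite{We17} for tensor
product algebras and \cite{Ke94} for dg modules.

\subsection{The algebra $u_\BO$}\label{sec:pre:u}

Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$
finite, and let $c_i$ be positive integers making $(c_ia_{ij})$
symmetric. We take $c_i=1$ if $(a_{ij})$ is symmetric. Put
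$\A=\Z[q,q^{-1}]$ and $q_i=q^{c_i}$. Let $U_\A$ be the $\A$-form of
the quantum group generated by $K_i^{\pm1},E_i^{(n)},F_i^{(n)}$. Here
$K_i$ acts on the weight $\mu$ by $q_i^{\sh{i,\mu}}$, and
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
  \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.$$

Fix $N\ge2$, let $\Phi_N$ be the cyclotomic polynomial, and set
$$\BO=\A/(\Phi_N(q^2)),\qquad N_i=N/\gcd(N,c_i).$$
The letter $\xi$ stands for any complex root of $\Phi_N(q^2)$, and
$V_\xi$ for the complex specialization of an $\A$-module $V$ at
$q=\xi$. Thus $N_i$ is the order of $\xi^{2c_i}$. An element of $\BO$
which vanishes at every $\xi$ is zero. We always assume that
\begin{equation}\label{eqn:N}
  N_i\ge2 \quad\text{and}\quad N_i>-a_{ij}\quad\text{for all $i,j\in I$}
\end{equation}
(compare \cite[35.1.2]{Lu93}). This excludes finitely many $N$, and
none in simply-laced type.

Let $u_\BO$ be the subalgebra of $\BO\otimes_\A U_\A$ generated by the
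$K_i^{\pm1}$ and
$$e_i=(q_i-q_i^{-1})E_i,\qquad f_i=(q_i-q_i^{-1})F_i.$$
At $q=\xi$ these elements generate the small quantum group. They
satisfy
\begin{equation}\label{eqn:rel}
\begin{split}
  & K_ie_j=q_i^{a_{ij}}e_jK_i,\qquad K_if_j=q_i^{-a_{ij}}f_jK_i,\\
  & e_if_j-f_je_i=\delta_{ij}(q_i-q_i^{-1})(K_i-K_i^{-1}),\\
  & e_i^{N_i}=f_i^{N_i}=0,
\end{split}
\end{equation}
as well as the quantum Serre relations.

For a dominant weight $\lambda$, let $\Lambda_\lambda=U_\A v_\lambda$
be the Weyl module. The dual Weyl module
$\Lambda_\lambda^*\supset\Lambda_\lambda$ is the dual lattice for the
contravariant form with $(v_\lambda,v_\lambda)=1$. The image of
$\Lambda_{\lambda,\xi}\to\Lambda^*_{\lambda,\xi}$ is the simple module
$L_\xi(\lambda)$. We call $\lambda$ restricted if
$\sh{i,\lambda}<N_i$ for all $i$. Let
$Z_\xi(\lambda)\subset\Lambda_{\lambda,\xi}$ be the span of the vectors
$F_{i_1}\cdots F_{i_n}v_\lambda$. It is stable under $u_\BO$.

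For a sequence $\bl=(\lambda_1,\dots,\lambda_l)$ of dominant weights,
put
$$\Lambda_\bl=\Lambda_{\lambda_1}\otimes\cdots\otimes\Lambda_{\lambda_l},\qquad
  \Lambda^*_\bl=\Lambda^*_{\lambda_1}\otimes\cdots\otimes\Lambda^*_{\lambda_l}.$$
A word $\bw$ is obtained from $\bl$ by inserting letters from $I$
anywhere after $\lambda_1$. It defines a vector $v_\bw\in\Lambda_\bl$:
read $\bw$ from left to right, tensor on the right with
$v_{\lambda_k}$ at the letter $\lambda_k$, and apply $F_i$ at the
letter $i$.

\begin{lem}\label{lem:span}
The vectors $v_\bw$ span the subspace
$Z_\xi(\lambda_1)\otimes\cdots\otimes Z_\xi(\lambda_l)$ of
$\Lambda_{\bl,\xi}$. If $\lambda$ is restricted, then
$Z_\xi(\lambda)=\Lambda_{\lambda,\xi}$.
\end{lem}

\begin{proof}
The first claim follows by induction from the identity
$$a\otimes F_ib=F_i(a\otimes b)-F_ia\otimes K_i^{-1}b.$$
For the second, we show by induction on $m$ that $F_i^{(m)}$ preserves
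$Z_\xi(\lambda)$. If $m<N_i$, then $F_i^{(m)}$ is a scalar multiple of
$F_i^m$. Let $m\ge N_i$. Then $F_i^{(m)}v_\lambda=0$, and $F_i^{(m)}$
commutes with $F_i$. For $j\ne i$ we have $m>-a_{ij}$, so the higher
Serre relation \cite[7.1.5]{Lu93} expresses $F_i^{(m)}F_j$ as an
$\A$-combination of the elements $F_i^{(r)}F_jF_i^{(m-r)}$ with $r<m$.
A second induction, on $n$, now shows that
$F_i^{(m)}F_{i_1}\cdots F_{i_n}v_\lambda\in Z_\xi(\lambda)$.
\end{proof}

The next lemma is classical.

\begin{lem}\label{lem:cyc}
The polynomials $\Phi_p(t^{N/p})$, for the primes $p$ dividing $N$,
generate the ideal $(\Phi_N(t))$ of $\Z[t]$.
\end{lem}

\begin{proof}
Each of them divides $t^N-1$. In the group ring
$\Z[t]/(t^N-1)=\bigotimes_{p^k\|N}\Z[\Z/p^k]$, the element
$\Phi_p(t^{N/p})$ is the sum over the subgroup of order $p$. The
quotient by these elements is $\bigotimes\Z[t]/(\Phi_{p^k})$. It is
free of rank $\varphi(N)$ over $\Z$, so its surjection onto
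$\Z[t]/(\Phi_N)$ is bijective.
\end{proof}

\subsection{Tensor product algebras}\label{sec:pre:T}

All algebras from now on are over $\C$. The shift $\sh{k}$ lowers
degrees by $k$ and acts on Grothendieck groups as $q^k$. For a
finite-dimensional graded algebra $A$, let $K_0(A)$ and $G_0(A)$ be the
Grothendieck groups of the finite-dimensional graded projective modules
and of all finite-dimensional graded modules.

Let $T=T^\bl$ be Webster's graded algebra \cite[Ch.~4]{We17}. It is
spanned by diagrams with noncrossing red strands labelled
$\lambda_1,\dots,\lambda_l$ and with black strands labelled by $I$. The
black strands may carry dots, and obey the relations of \cite{KL11},
\cite{Ro08}. A dot on an $i$-strand has degree $2c_i$. Each word gives
an idempotent $1_\bw$. We need only the following properties, from
\cite[Ch.~3--5]{We17}. Items (4) and (5) are part of the action of the
Kac-Moody $2$-category, written in the form of \cite{Ro08}; see also
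\cite{KL11}, \cite{Br16}. Juxtaposition of bimodules means tensor
product.

\begin{enumerate}
\setlength{\itemsep}{.4ex}
\item
$T$ is a direct sum of finite-dimensional algebras $T_\mu$, one for
each weight $\mu$ of $\Lambda_\bl$. The sum $p_{n,i}\in T_\mu$ of the
$n$-th powers of the dots on all $i$-strands is central.

\item
There is an isomorphism $K_0(T)\cong\Lambda_\bl$ sending $[T1_\bw]$ to
$v_\bw$. It extends to an isomorphism $G_0(T)\cong\Lambda^*_\bl$.

\item
Adding an $i$-strand on the right defines an induction bimodule
$\sF_i$ and a restriction bimodule $\sE_i$. Both are projective on each
side and, suitably graded, they induce $F_i$ and $E_i$. The dot on the
added strand gives endomorphisms $x$ of $\sF_i$ and $x'$ of $\sE_i$.

\item
Let $\Sym_n\subset\C[x_1,\dots,x_n]$ be the ring of symmetric
polynomials. There are bimodules $\sF_i^{(n)}$ with an action of
$\Sym_n$, and isomorphisms respecting the dots
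$$\sF_i^n\cong\C[x_1,\dots,x_n]\otimes_{\Sym_n}\sF_i^{(n)}\sh{c_in(n-1)/2}.$$
For $i\ne j$ and $m=1-a_{ij}$ there is a $\Sym_m\otimes\C[x]$-linear
isomorphism
$$\bigoplus_{a\text{ even}}\sF_i^{(a)}\sF_j\sF_i^{(m-a)}\cong
  \bigoplus_{a\text{ odd}}\sF_i^{(a)}\sF_j\sF_i^{(m-a)}.$$
The same statements hold for $\sE$.

\item
For $i\ne j$ there is an isomorphism $\sF_j\sE_i\cong\sE_i\sF_j$
respecting $x$ and $x'$. On the weight $\mu$, with $n=\sh{i,\mu}$,
there are bimodule maps
$$\psi:\sF_i\sE_i\to\sE_i\sF_i,\qquad \eta:T_\mu\to\sE_i\sF_i,\qquad
  \varepsilon:\sF_i\sE_i\to T_\mu$$
of degrees $0$, $c_i(1-n)$, $c_i(1+n)$, such that
$$x\eta=x'\eta,\qquad\varepsilon x=\varepsilon x',\qquad
  x\psi-\psi x=x'\psi-\psi x'=\eta\varepsilon.$$
The following maps are bijective:
\begin{align*}
 (\psi,\eta,x\eta,\dots,x^{n-1}\eta)&:\sF_i\sE_i\oplus T_\mu^{\oplus n}\to\sE_i\sF_i
   &&(n\ge0),\\
 (\psi,\varepsilon,\varepsilon x,\dots,\varepsilon x^{-n-1})&:\sF_i\sE_i\to\sE_i\sF_i\oplus T_\mu^{\oplus(-n)}
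   &&(n\le0).
\end{align*}

\item
Put $T^\otimes=T^{\lambda_1}\otimes\cdots\otimes T^{\lambda_l}$. The
standardization bimodule $\sS$ is a quotient of the left module $T$, on
which $T^\otimes$ acts from the right by placing diagrams side by side.
It has finite projective dimension on each side and induces the
identity of $\Lambda_\bl$ and of $\Lambda_\bl^*$. Its mirror image
$\sS'$ induces the transposed map $G_0(T)\to G_0(T^\otimes)$, which is
therefore bijective.

\item
For $sl_2$ and $\bl=(d)$, the algebra $T_{d-2r}$ is a matrix algebra
over $\Sym_r/(h_{d-r+1},\dots,h_d)$, the cohomology ring of the
Grassmannian. The central elements in (1) are the power sums.
\end{enumerate}

\subsection{Dg modules}\label{sec:pre:dg}

Let $\Gamma$ be the quotient of $\Z$ by the subgroup generated by the
numbers $2c_iN_i-2N$. Thus $\Gamma=\Z$ if every $c_i$ divides $N$.
Since $N$ divides $c_iN_i$, the map $\A\to\BO$ factors through
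$\Z[\Gamma]$. All complexes below have an internal $\Gamma$-grading in
addition to the cohomological $\Z$-grading. If $M$ has
finite-dimensional total cohomology, we put
$$\chi(M)=\sum_{a,\gamma}(-1)^aq^{-\gamma}\dim H^a(M)_\gamma\in\BO.$$

Let $R$ be a graded algebra with a central element $w$ of degree $2N$.
We write $R[\theta]=R\oplus R\theta$ for the dg algebra with
$d\theta=w$, where $\theta$ has cohomological degree $-1$ and internal
degree $2N$. A dg $R[\theta]$-module is a complex of $R$-modules with
an $R$-linear operator $\theta$ such that
$$\theta^2=0,\qquad d\circ\theta+\theta\circ d=w.$$
Thus $d+\theta$ is a matrix factorization of $w$. For a complex $Y$ of
$R$-modules, $Y[\theta]$ denotes the induced dg module.

Since $R[\theta]$ lies in nonpositive cohomological degrees, the usual
truncations give a t-structure on its derived category. In particular:
\begin{enumerate}
\item
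A dg module with cohomology only in degree $0$ is isomorphic to this
cohomology, equipped with $\theta=0$.
\item
A dg module with bounded above cohomology has a bounded above semifree
resolution.
\end{enumerate}
A dg module is perfect if it lies in the thick subcategory generated by
the shifts of the free module.

\begin{lem}\label{lem:trace}
Let $R=\C[t_1,\dots,t_n]$ with $\xi^{\deg t_k}\ne1$ for all $k$ and
$\xi$, and assume that $w$ has no constant term. If $M$ is a perfect dg
$R[\theta]$-module with finite-dimensional cohomology, then
$\chi(M)=0$.
\end{lem}

\begin{proof}
The complex $M'=\C\otimes^L_RM$ is a perfect dg module over the
exterior algebra $\C[\theta]$. Hence
$M''=\C\otimes^L_{\C[\theta]}M'$ has finite-dimensional cohomology.
The Koszul complex and the exact sequence
$0\to\C\theta\to\C[\theta]\to\C\to0$ give
$$\prod_k(1-q^{-\deg t_k})\,\chi(M)=\chi(M')=(1-q^{-2N})\chi(M'')=0.$$
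The product on the left is nonzero at every $\xi$.
\end{proof}

\section{Categorification of $u_\BO$-modules}\label{sec:mod}

At generic $q$, the categorification in \cite{Zh07} was extended to
higher rank by Zheng \cite{Zh14} and by Webster \cite{We17}. See
\cite{FH26} for recent results on the associated canonical bases. At
roots of unity, the established method is Khovanov's theory of
$p$-differentials \cite{Kh16}, applied to quantum groups in \cite{KQ15}
and \cite{EQ16}. With it, Khovanov, Qi and Sussan \cite{KQS17} treated
the tensor product of two Weyl modules of $sl_2$, and Qi and Sussan
\cite{QS18} treated the tensor powers of the fundamental module. The
method requires $N$ to be prime. It reaches the divided powers, so
those theorems are not special cases of ours.

Our categories are noncommutative versions of the singularity
categories of Orlov \cite{Or04}, in the relative form of Efimov and
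Positselski \cite{EP15}. The potential has two parts. The first is a
power sum of the dots. Power sums are the potentials of Khovanov and
Rozansky \cite{KR08}. The reason for our nilpotency relation is the
same as the reason for the vanishing of large colours in the link
homologies of Wu \cite{Wu14} and Yonezawa \cite{Yo11}. The second part
has one variable for each prime divisor of $N$, and cuts the
coefficient ring down to $\BO$. Laugwitz and Qi \cite{LQ22} use one
differential for each prime divisor for the same purpose.

We define the categories in Section \ref{sec:mod:D} and describe a
source of functors in Section \ref{sec:mod:ker}. The relations are
proved in Section \ref{sec:mod:kef}, and the Grothendieck group is
computed in Section \ref{sec:mod:cat}. The last two subsections concern
Weyl and simple modules, and the case of $sl_2$.

\subsection{The category $\D_\bl$}\label{sec:mod:D}

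Let $A$ be a finite-dimensional $\Z$-graded algebra. Let $W\in A$ be a
nilpotent central element which is homogeneous of degree $2N$ for the
induced $\Gamma$-grading. We call $W$ the potential of $A$. Introduce
central variables $z=(z_p)$ of degrees $2N/p$, indexed by the primes
$p$ dividing $N$, and set
\begin{equation}
  \hat A=A[z][\theta],\qquad d\theta=W+\sum_{p\mid N}z_p^p.
\end{equation}
Let $\CC(A)$ be the full subcategory of the derived category of
$\hat A$ formed by the dg modules whose total cohomology is
finite-dimensional and is killed by a power of each $z_p$.

\begin{defn}
An object of $\CC(A)$ is negligible if it lies in the thick subcategory
of the derived category generated by the modules $\hat A\otimes_AY$,
where $Y$ is a finite-dimensional graded $A$-module. We let $\D(A)$ be
the Verdier quotient of $\CC(A)$ by the negligible objects.
\end{defn}

\begin{prop}\label{prop:K0}
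There is a natural surjection
$$\pi:\BO\otimes_\A G_0(A)\to K_0(\D(A)).$$
Its kernel is generated by the classes $\sum_a(-1)^a[H^a(M)]$ of the
negligible objects $M$. If $A=\C$ and $W=0$, then $\pi$ is bijective.
\end{prop}

\begin{proof}
The category $\CC(A)$ has a bounded t-structure whose heart has finite
length. Nilpotent central elements kill simple modules, so the simple
objects of the heart are the shifts of the simple graded $A$-modules.
Hence $K_0(\CC(A))=\Z[\Gamma]\otimes_\A G_0(A)$. The group
$K_0(\D(A))$ is its quotient by the classes of the negligible objects.

Let $L$ be a simple $A$-module and fix $p$. Form the Koszul complex of
$\hat A\otimes_AL$ on the variables $z_r$ with $r\ne p$. As $WL=0$, it
is quasi-isomorphic to $L[z_p]/(z_p^p)$. This module is therefore
negligible, and its class is $\Phi_p(q^{-2N/p})[L]$. Lemma
\ref{lem:cyc} now gives the surjection $\pi$. For $A=\C$ the negligible
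objects are perfect, and Lemma \ref{lem:trace} applies.
\end{proof}

We give each algebra $T_\mu$ the potential
\begin{equation}
  W=\sum_{i\in I}p_{N_i,i}.
\end{equation}
It is central by \ref{sec:pre:T}.(1). It is nilpotent because its terms
have positive $\Z$-degree, and it is homogeneous by the choice of
$\Gamma$. We define
\begin{equation}
  \D_\bl=\bigoplus_\mu\D(T^\bl_\mu).
\end{equation}

\subsection{Kernels}\label{sec:mod:ker}

Let $A,A'$ be algebras with potentials $W,W'$. A kernel from $A$ to
$A'$ is an object with bounded above cohomology in the derived category
of
$$(A'\otimes A^{op})[\theta],\qquad d\theta=W'\otimes1-1\otimes W.$$
We call it finite if it is perfect both as a complex of left
$A'$-modules and as a complex of right $A$-modules. A bimodule on which
$W'$ and $W$ agree is a kernel with $\theta=0$.

Let $X$ be a kernel and $M$ a dg $\hat A$-module. Then $X\otimes_AM$ is
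a dg $\hat A'$-module, on which $\theta$ acts by
$\theta\otimes1+1\otimes\theta$ with the Koszul sign rule. Replacing
$X$ by a semifree resolution gives a derived functor $X\otimes_A^L-$.
The same formula defines the composition of kernels, which corresponds
to the composition of functors. Its unit is the bimodule $A$. No
resolution is needed when one of the factors is a bounded above complex
of projective modules over the middle algebra. Exact triangles of
kernels give functorial exact triangles.

\begin{lem}\label{lem:ker}
Let $X$ be a finite kernel from $A$ to $A'$.
\begin{enumerate}
\item
$X$ induces an exact functor $\D(A)\to\D(A')$. Under $\pi$, this
functor acts on Grothendieck groups as the underlying complex of
bimodules acts on $G_0$.
\item
If $X\cong Y[\theta]$ for a complex of bimodules $Y$ which is perfect
on each side, then this functor is zero.
\end{enumerate}
\end{lem}

\begin{proof}
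Since $X$ is perfect on the right, it sends simple modules into
$\CC(A')$. Hence it sends all of $\CC(A)$ into $\CC(A')$. Take $X$ to
be semifree. For a finite-dimensional $A$-module $Y$, the inclusion of
$Y$ in $\hat A\otimes_AY$ induces a map of dg $\hat A'$-modules
\begin{equation}\label{eqn:ind}
  \hat A'\otimes_{A'}(X\otimes_AY)\to X\otimes_A(\hat A\otimes_AY).
\end{equation}
Both sides are sums of two copies of $(X\otimes_AY)[z]$, and the map is
unitriangular. So it is an isomorphism. As $X\otimes_AY$ has
finite-dimensional cohomology, negligible objects are preserved. The
claim on Grothendieck groups follows by forgetting $z$ and $\theta$.

In the situation of (2), the same unitriangularity gives
$$X\otimes^L_AM\cong\hat A'\otimes_{A'[z]}(Y\otimes_A^LM)
  \qquad\text{for $M\in\CC(A)$}.$$
As a complex of $A'[z]$-modules, $Y\otimes^L_AM$ is a finite iterated
extension of shifts of simple $A'$-modules $L$ with $z=0$. Each
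$\hat A'\otimes_{A'[z]}L$ is quasi-isomorphic to the Koszul complex of
$\hat A'\otimes_{A'}L$ on all the $z_p$, and is therefore negligible.
\end{proof}

\begin{exam}
The exact sequence of kernels $0\to A\theta\to A[\theta]\to A\to0$
shows that $\sh{2N}\cong[2]$ on $\D(A)$. This lifts the relation
$q^{2N}=1$.
\end{exam}

Most of our kernels arise as follows. Let $\sX$ be an
$A'$-$A$-bimodule, projective on each side and possibly
infinite-dimensional. Let $S=\C[t_1,\dots,t_n]$, with generators of
positive degree, act on $\sX$ by bimodule maps. Suppose that
\begin{equation}\label{eqn:s}
  W'm-mW=sm\qquad(m\in\sX)
\end{equation}
for a given $s\in S$ of degree $2N\in\Gamma$ without constant term.
Form $S[\theta]$ with $d\theta=s$. For a dg $S[\theta]$-module $V$ with
bounded above cohomology, $\sX\otimes^L_SV$ is a kernel. It can be
computed from any bounded above model of $V$ which is free over $S$.
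We put
$$\kappa_S(\sX)=\sX\otimes_S^L\C.$$
If $s=\sum_ks_kt_k$, one model of $\C$ is the Koszul complex
\begin{equation}\label{eqn:kos}
  S\otimes{\textstyle\bigwedge}(\omega_1,\dots,\omega_n),\qquad
  d\omega_k=t_k,\qquad\theta=\sum_ks_k\omega_k.
\end{equation}
So $\kappa_S$ takes $S$-linear short exact sequences to exact
triangles. If $\sX$ is finite-dimensional, then $\kappa_S(\sX)$ is
finite, and it acts on Grothendieck groups as
$\prod_k(1-q^{-\deg t_k})$ times $\sX$. Tensoring two Koszul complexes
gives
\begin{equation}\label{eqn:comp}
  \kappa_S(\sX)\circ\kappa_{S'}(\sX')\cong\kappa_{S\otimes S'}(\sX\sX'),
\end{equation}
where the right side is formed with the element $s+s'$.

\begin{lem}\label{lem:sub}
Let $S_0\subset S$ be a graded polynomial subring which contains $s$
and over which $S$ is free of finite rank.
\begin{enumerate}
\item
If $\sX\cong S\otimes_{S_0}\sX_0$, then
$\kappa_S(\sX)\cong\kappa_{S_0}(\sX_0)$.
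\item
$\kappa_{S_0}(\sX)$ is an iterated extension of grading shifts of
$\kappa_S(\sX)$. Their graded multiplicity is the graded rank of $S$
over $S_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The complex \eqref{eqn:kos} is also an $S_0$-free model of the
$S_0[\theta]$-module $\C$. This gives (1). For (2), write
$\kappa_{S_0}(\sX)=\sX\otimes_S^LV$ with $V=S\otimes^L_{S_0}\C$. By
\ref{sec:pre:dg}.(1), $V$ is the ordinary module $S\otimes_{S_0}\C$
with $\theta=0$. Now take a composition series of $V$.
\end{proof}

\subsection{The functors $\K_i,\E_i,\F_i$}\label{sec:mod:kef}

Adding an $i$-strand adds one term to the potential. So $\sF_i$
satisfies \eqref{eqn:s} with $s=x^{N_i}$, and $\sE_i$ satisfies it with
$s=-(x')^{N_i}$. We define endofunctors of $\D_\bl$ by the finite
kernels
\begin{equation}
  \F_i=\kappa_{\C[x]}(\sF_i)\sh{c_i},\qquad
  \E_i=\kappa_{\C[x']}(\sE_i)\sh{c_i}.
\end{equation}
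Thus $\F_i$ is the cone of the dot on $\sF_i$, with $\theta$ given by
$x^{N_i-1}$. We let $\K_i$ be the grading shift by $c_i\sh{i,\mu}$ on
the component of weight $\mu$. By Lemma \ref{lem:ker}(1), the map $\pi$
intertwines $K_i,e_i,f_i$ with $\K_i,\E_i,\F_i$.

\begin{prop}\label{prop:easy}
There are isomorphisms
$$\K_i\E_j\cong\E_j\K_i\sh{c_ia_{ij}},\qquad
  \K_i\F_j\cong\F_j\K_i\sh{-c_ia_{ij}},$$
and $\E_i\F_j\cong\F_j\E_i$ for $i\ne j$.
\end{prop}

\begin{proof}
The first two follow from the definition of $\K_i$. The last follows
from \eqref{eqn:comp} and \ref{sec:pre:T}.(5).
\end{proof}

\begin{prop}\label{prop:nil}
The functors $\E_i^{N_i}$ and $\F_i^{N_i}$ are zero.
\end{prop}

\begin{proof}
Put $n=N_i$ and ignore grading shifts. By \eqref{eqn:comp}, the kernel
of $\F_i^n$ is $\kappa_{\C[x_1,\dots,x_n]}(\sF_i^n)$, formed with the
power sum $s=p_n$. This polynomial is symmetric. By
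\ref{sec:pre:T}.(4) and Lemma \ref{lem:sub}(1), the kernel is
isomorphic to $\kappa_{\Sym_n}(\sF_i^{(n)})$.

In characteristic zero we have $\Sym_n=\C[p_1,\dots,p_n]$, so $s$ is
now one of the coordinates. In the model \eqref{eqn:kos} we may
therefore take $\theta=\omega_n$. The kernel becomes $Y[\theta]$, where
$Y$ is the Koszul complex of $\sF_i^{(n)}$ on $p_1,\dots,p_{n-1}$.
Lemma \ref{lem:ker}(2) shows that the functor is zero. The proof for
$\E_i$ is the same, with $s=-p_n$.
\end{proof}

The map $\psi$ does not commute with the dots, so we cannot apply
$\kappa$ to it. We correct this by adding a polynomial ring, in the
spirit of the exact sequences of Kang and Kashiwara \cite{KK12}.

\begin{prop}\label{prop:comm}
There are a functor $\G_i$ and exact triangles of functors
\begin{align*}
  &\K_i\sh{c_i}\oplus\K_i\sh{-c_i}[1]\to\G_i\to\F_i\E_i,\\
  &\K_i^{-1}\sh{c_i}\oplus\K_i^{-1}\sh{-c_i}[1]\to\G_i\to\E_i\F_i.
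\end{align*}
\end{prop}

\begin{proof}
Fix $\mu$ and put $A=T_\mu$, $n=\sh{i,\mu}$, $c=c_i$. We drop the index
$i$ from the bimodules. Let $S=\C[x,x']$ and $s=x^{N_i}-(x')^{N_i}$.
Let $t$ have degree $2c$, and consider the bimodule
$\sG=\sF\sE\oplus A[t]\sh{c(n-1)}$ with the operators
$$x(m,g)=(xm,\,tg+\varepsilon m),\qquad x'(m,g)=(x'm,\,tg+\varepsilon m).$$
The identity $\varepsilon x=\varepsilon x'$ shows that they commute and
that $s(m,g)=(sm,0)$. Hence $\sG$ satisfies \eqref{eqn:s}.

Define bimodule maps $\alpha:\sG\to\sE\sF$ and
$\beta:\sG\to A((t^{-1}))$ by
\begin{align*}
  \alpha\Big(m,\sum_ka_kt^k\Big)&=\psi m+\sum_kx^k\eta(a_k),\\
  \beta(m,g)&=g+\sum_{k\ge0}\varepsilon(x^km)\,t^{-k-1}.
\end{align*}
By the identities in \ref{sec:pre:T}.(5), both maps are $S$-linear,
where $x$ and $x'$ act on $A((t^{-1}))$ as $t$. Let $\beta_{\ge n}$ be
the part of $\beta$ involving the powers $t^k$ with $k\ge n$. Then
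$$(\alpha,\beta_{\ge n}):\sG\to\sE\sF\oplus t^nA[t]$$
is bijective. Indeed, it is triangular, with one diagonal block the
identity of $t^{\max(n,0)}A[t]$ and the other the bijection in
\ref{sec:pre:T}.(5).

In particular $\beta$ is injective on $\Ker\alpha$, so $x=x'$ there.
Let $\gamma:A\to\Ker\alpha$ be the bimodule map with
$\beta_{\ge n}\gamma(a)=at^n$. The leading term of
$\beta(x^k\gamma(a))$ is $at^{n+k}$. Hence $at^k\mapsto x^k\gamma(a)$
identifies $A[t]$ with $\Ker\alpha$. As $\gamma(1)$ has degree
$c(1+n)$, we obtain $S$-linear exact sequences
\begin{align*}
  &0\to A[t]\sh{c(n-1)}\to\sG\to\sF\sE\to0,\\
  &0\to A[t]\sh{-c(n+1)}\to\sG\to\sE\sF\to0.
\end{align*}

It remains to compute $\kappa_S(A[t])$. This is
$A[t]\otimes\bigwedge(\omega,\omega')$ with $d\omega=d\omega'=t$ and
$\theta=t^{N_i-1}(\omega-\omega')$. Setting $t$ and $\omega'$ to zero
is a quasi-isomorphism, and it kills $\theta$ because $N_i\ge2$. So
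$$\kappa_S(A[t])\cong A\oplus A\sh{-2c}[1].$$
Apply $\kappa_S(-)\sh{2c}$ to the two sequences and use
\eqref{eqn:comp}. The first triangle shows that the kernel
$\G_i=\kappa_S(\sG)\sh{2c}$ is finite, and the proposition follows.
\end{proof}

\begin{prop}\label{prop:serre}
Let $i\ne j$ and $m=1-a_{ij}$. There are functors $\CS_0,\dots,\CS_m$
with
$$\bigoplus_{a\text{ even}}\CS_a\cong\bigoplus_{a\text{ odd}}\CS_a,$$
such that $\CS_a$ is an iterated extension of grading shifts of
$\F_i^a\F_j\F_i^{m-a}$ with graded multiplicity $\bbinom ma_{q_i}$. The
same holds for $\E$.
\end{prop}

\begin{proof}
Let $S_0=\Sym_m\otimes\C[x]$ and
$\CS_a=\kappa_{S_0}(\sF_i^{(a)}\sF_j\sF_i^{(m-a)})$. The isomorphism
comes from \ref{sec:pre:T}.(4). Apply Lemma \ref{lem:sub}(2) with
$S=\Sym_a\otimes\C[x]\otimes\Sym_{m-a}$, whose graded rank over $S_0$
is $q_i^{-a(m-a)}\bbinom ma_{q_i}$. By Lemma \ref{lem:sub}(1), the
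factors are shifts of $\F_i^a\F_j\F_i^{m-a}$. Since
$\binom a2+\binom{m-a}2+a(m-a)=\binom m2$, one common shift of all the
$\CS_a$ gives the stated multiplicities.
\end{proof}

\subsection{Categorification theorem}\label{sec:mod:cat}

The four propositions above lift the relations \eqref{eqn:rel} and the
Serre relations. We still have to show that passing to the Verdier
quotient imposes no relation on the Grothendieck group beyond
$\Phi_N(q^2)=0$.

\begin{thm}\label{thm:main}
Let $N$ satisfy \eqref{eqn:N} and let $\lambda_1,\dots,\lambda_l$ be
restricted. The functors $\K_i,\E_i,\F_i$ satisfy Propositions
\ref{prop:easy}--\ref{prop:serre}, and in particular
$\E_i^{N_i}\cong\F_i^{N_i}\cong0$. They make $K_0(\D_\bl)$ a
$u_\BO$-module, and
$$\pi:\BO\otimes_\A(\Lambda^*_{\lambda_1}\otimes\cdots\otimes\Lambda^*_{\lambda_l})
  \longrightarrow K_0(\D_\bl)$$
is an isomorphism of $u_\BO$-modules.
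\end{thm}

\begin{proof}
We know that $\pi$ is surjective and intertwines the generators with
the functors. Let $M\in\CC(T_\mu)$ be negligible. By Proposition
\ref{prop:K0}, we must show that its class $[M]$ vanishes in
$G_0(T_\mu)_\xi$ for every $\xi$.

Let $\bw$ be a word of weight $\mu$ with black letters $i_1,\dots,i_n$.
Regard $1_\bw T_\mu$ as a $\C$-$T_\mu$-bimodule. The ring
$S=\C[y_1,\dots,y_n]$ of dots acts on it from the left, and
\eqref{eqn:s} holds with $s=-\sum_ky_k^{N_{i_k}}$. So
$\kappa_S(1_\bw T_\mu)$ is a finite kernel from $T_\mu$ to $\C$. It
sends $M$ to the zero object of $\D(\C)$. Since $K_0(\D(\C))=\BO$, we
get
$$\prod_k(1-q_{i_k}^{-2})\cdot\chi(1_\bw M)=0.$$
The product is nonzero at every $\xi$, so $\chi(1_\bw M)=0$.

This element is the value on $([T1_\bw],[M])$ of the Hom pairing
between $K_0(T_\mu)$ and $G_0(T_\mu)$. The pairing is perfect, and
antilinear in the first variable. By Lemma \ref{lem:span} and
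\ref{sec:pre:T}.(2), the classes $[T1_\bw]$ span
$K_0(T_\mu)_{\xi^{-1}}$. Hence $[M]$ vanishes at $\xi$.
\end{proof}

\begin{exam}
Take $sl_2$ and $\bl=(1,\dots,1)$ with $l\ge N$ entries. All $l+1$
weight components of $\D_\bl$ are nonzero. The functor $\F^{N-1}$ is
nonzero, as one sees on the Grothendieck group, while $\F^N\cong0$.

With the potential $W=0$ one would get the same Grothendieck group, and
$\sF$ itself would be a kernel. But $\sF^N$ would then be a sum of $N!$
shifts of the nonzero functor $\sF^{(N)}$. It is the power sum that
makes the relation $F^N=0$ hold for functors.
\end{exam}

\begin{rem}
In higher rank, the small quantum group also has nilpotency relations
for the nonsimple root vectors. They hold on $K_0(\D_\bl)$ by the
theorem. We do not lift them to functors.
\end{rem}

\subsection{Weyl modules and simple modules}\label{sec:mod:P}

In this subsection the dominant weights $\lambda_k$ are arbitrary
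unless stated otherwise. Consider the objects of $\CC(A)$ which are
perfect over $A$. They include the objects of $\CC(A)$ which are
perfect over $\hat A$, since these have finite Tor-dimension over $A$.
Let $\CP(A)$ be the Verdier quotient of the former by the latter. There
is an evident functor $\CP(A)\to\D(A)$. By \eqref{eqn:ind} with $Y=A$,
a finite kernel induces a functor $\CP(A)\to\CP(A')$. The proof of
Lemma \ref{lem:ker}(2) carries over as well, because a complex of
$A'[z]$-modules which is perfect over $A'$ is perfect over $A'[z]$. So
Section \ref{sec:mod:kef} applies to
$\CP_\bl=\bigoplus_\mu\CP(T^\bl_\mu)$.

For a word $\bw$, let $Q_\bw\in\CP_\bl$ be the Koszul complex
$\kappa_S(T1_\bw)$ on the dots, with $z=0$.

\begin{prop}\label{prop:P}
The class of a perfect complex defines a map
$$\cl:K_0(\CP_\bl)\to\BO\otimes_\A\Lambda_\bl,$$
which intertwines $\K_i,\E_i,\F_i$ with $K_i,e_i,f_i$. If the
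$\lambda_k$ are restricted, then the image of $\cl$ spans
$\Lambda_{\bl,\xi}$, and the image of $K_0(\CP_\bl)$ in
$K_0(\D_\bl)_\xi$ spans
$L_\xi(\lambda_1)\otimes\cdots\otimes L_\xi(\lambda_l)$.
\end{prop}

\begin{proof}
Put $A=T_\mu$, and let $M\in\CC(A)$ be perfect over $\hat A$. For a
simple right $A$-module $L$, the complex $L\otimes_A^LM$ is perfect
over $\C[z][\theta]$ and has finite-dimensional cohomology. Its Euler
characteristic is zero by Lemma \ref{lem:trace}. These Euler
characteristics are the coordinates of $[M]$ in the basis of
indecomposable projectives. Hence $\cl$ is well defined. It is
compatible with the functors as in Lemma \ref{lem:ker}(1).

At each $\xi$, the class $\cl(Q_\bw)$ is a nonzero multiple of $v_\bw$.
Now use Lemma \ref{lem:span} and Theorem \ref{thm:main}, noting that
the image of $\Lambda_{\bl,\xi}\to\Lambda^*_{\bl,\xi}$ is the tensor
product of the images for the factors.
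\end{proof}

We do not determine the kernel of $\cl$.

\subsection{The case of $sl_2$}\label{sec:mod:sl2}

Here $\bl$ is a sequence $\bd=(d_1,\dots,d_l)$ of nonnegative integers,
and \eqref{eqn:N} holds for all $N\ge2$. The module $\Lambda_d^*$ has
the basis $w_r=\bbinom dr_q^{-1}F^{(r)}v_d$, $0\le r\le d$, with
\begin{equation}\label{eqn:w}
  Ew_r=[r]_qw_{r-1},\qquad Fw_r=[d-r]_qw_{r+1}.
\end{equation}
For $d<N$ the binomial coefficients do not vanish at $\xi$, so
$\Lambda_{d,\xi}=\Lambda^*_{d,\xi}=L_\xi(d)$. Up to twisting by a
character, these are all the simple modules of the small quantum group.
Theorem \ref{thm:main} therefore gives the following.

\begin{cor}\label{cor:sl2}
Let $\xi\ne\pm1$ be any root of unity, let $N$ be the order of $\xi^2$,
and let $0\le d_k<N$. Then $\E^N\cong\F^N\cong0$ on $\D_\bd$, and
$$K_0(\D_\bd)_\xi\cong L_\xi(d_1)\otimes\cdots\otimes L_\xi(d_l)$$
as modules over the small quantum group.
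\end{cor}

One may ask whether the hypothesis on the weights can be removed from
Theorem \ref{thm:main}. It can be weakened, but not removed.

\begin{prop}\label{prop:sharp}
The map $\pi:\BO\otimes_\A\Lambda^*_\bd\to K_0(\D_\bd)$ is bijective if
and only if $d_k\le2N-1$ for all $k$.
\end{prop}

\begin{proof}
Give $T^\otimes$ the sum of the potentials of its factors. The
bimodules $\sS$ and $\sS'$ of \ref{sec:pre:T}.(6) are then finite
kernels with $\theta=0$. By \ref{sec:pre:T}.(7), the algebra
$T^d_{d-2r}$ has one simple module up to shift, and we may normalize it
to have class $w_r$.

Let $d\le2N-1$. Then $r<N$ or $d-r<N$. The algebras $T^d_{\pm d}$ are
matrix algebras with zero potential. So $\E^r$ in the first case, or
$\F^{d-r}$ in the second, followed by a Morita equivalence, is a finite
kernel from $T^d_{d-2r}$ to $\C$. By \eqref{eqn:w}, its value on $w_r$
is nonzero at every $\xi$. Suppose that all $d_k\le2N-1$. Taking outer
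tensor products, we get such a kernel for every block of $T^\otimes$.
As in the proof of Theorem \ref{thm:main}, negligible objects over
$T^\otimes$ then have class zero. The same holds over $T$, because
$\sS'$ preserves negligible objects and is bijective on $G_0$.

Now let $d\ge2N$, put $A=T^d_{d-2N}$, and let $L$ be its simple module.
The relations in \ref{sec:pre:T}.(7) have polynomial degree greater
than $N$. They therefore vanish in the quotient $\C[p_N]/(p_N^2)$ of
$\Sym_N$. Since $W=p_N$, this makes $M=L\otimes\C[W]/(W^2)$ an
$A$-module. With $z$ acting by zero, there are maps of dg modules
$$M[\theta]/(W\theta M)\to L[\theta]\to L$$
whose composite is a quasi-isomorphism. So $L$ is a direct summand of
the negligible object $L[\theta]$. If $d=d_k$, tensor $L$ with the
highest weight modules of the other factors and apply $\sS$. The result
is a negligible object whose class is a basis vector of
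$\Lambda_\bd^*$. Hence $\pi$ is not injective.
\end{proof}

\begin{rem}
The following geometric description is not used in the proofs. The
category of graded projective $T^\bd$-modules is equivalent to Zheng's
category $\mathcal Q_\bd$ of semisimple complexes on Grassmannians.
Indeed, both embed fully faithfully into modules over the cohomology of
the Grassmannians, by \cite{Gi91} and by the double centralizer
property in \cite{We17}. Both images are generated from the trivial
module by $\sF$ and by restriction of scalars along the inclusions of
Grassmannians. Under this equivalence $W$ is $\pm N!$ times the $N$-th
component of the Chern character of the tautological bundle.
\end{rem}

\section{Categorification of $R$-matrices}\label{sec:R}

As in \cite{Zh07}, a system of $R$-matrices consists of module
isomorphisms $R(\bl,\sigma)$, from the tensor product indexed by $\bl$
to the one indexed by $\sigma(\bl)$, for $\sigma\in S_l$. They are
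required to satisfy
\begin{equation}\label{eqn:braid}
  R(\sigma_2(\bl),\sigma_1)\circ R(\bl,\sigma_2)=R(\bl,\sigma_1\sigma_2)
\end{equation}
when $\ell(\sigma_1\sigma_2)=\ell(\sigma_1)+\ell(\sigma_2)$.

At generic $q$, such a system was categorified by Zheng for $sl_2$ and
by Webster \cite{We17} in general. At prime roots of unity, Qi and
Sussan \cite{QS16} obtained a braid group action on the weight space
which carries the Burau representation. See \cite{QSY21} for a deformed
version.

We show that Webster's functors survive in our categories. The point to
be checked is that the isomorphisms between them are compatible with
the homotopies $\theta$. This follows because a positive permutation
braid is represented by a single bimodule, so that
\ref{sec:pre:dg}.(1) applies.

\subsection{The bimodules $\sB_\sigma$}\label{sec:R:B}

For $\sigma\in S_l$, let $\sB_\sigma$ be the
$T^{\sigma(\bl)}$-$T^\bl$-bimodule of \cite[Ch.~6]{We17}. It is spanned
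by diagrams whose red strands cross according to a reduced word for
$\sigma$. We give each red crossing degree $0$, which changes Webster's
grading by a constant. The following facts are proved there. They are
understood on each weight component.

\begin{enumerate}
\setlength{\itemsep}{.4ex}
\item
$\sB_\sigma$ is finite-dimensional and has finite projective dimension
on each side, and $\sB_\sigma\otimes^L-$ is a derived equivalence.

\item
$\sB_{\sigma_1}\otimes^L\sB_{\sigma_2}\cong\sB_{\sigma_1\sigma_2}$ as
complexes of bimodules, if
$\ell(\sigma_1\sigma_2)=\ell(\sigma_1)+\ell(\sigma_2)$.

\item
There are bimodule isomorphisms $\sF_i\sB_\sigma\cong\sB_\sigma\sF_i$
and $\sE_i\sB_\sigma\cong\sB_\sigma\sE_i$, respecting $x$ and $x'$.

\item
On Grothendieck groups, $\sB_\sigma$ induces the map $R(\bl,\sigma)$
given by the universal $R$-matrix, normalized to preserve the tensor
product of the highest weight vectors.
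\end{enumerate}

By (1) and (4), the map $R(\bl,\sigma)$ preserves both the lattices
$\Lambda$ and the lattices $\Lambda^*$. So it specializes to $\BO$.

\subsection{The kernels $\CR_\pm$}\label{sec:R:R}

The dots commute with red crossings, and the power sums $p_{n,i}$
commute with all other generating diagrams. Hence the left and right
actions of $W$ on $\sB_\sigma$ agree. We let $\CR_+(\bl,\sigma)$ be the
bimodule $\sB_\sigma$ with $\theta=0$. It is a finite kernel by
\ref{sec:R:B}.(1).

\begin{prop}\label{prop:inv}
The kernel $\CR_+(\bl,\sigma)$ has a two-sided inverse, which is again
a finite kernel.
\end{prop}

\begin{proof}
Fix a weight and write $A=T^\bl_\mu$, $A'=T_\mu^{\sigma(\bl)}$, with
potentials $W,W'$. Let $X$ be a bounded above semifree resolution of
the kernel $\sB_\sigma$, with finite-dimensional terms. Put
$X^\vee=\Hom_{A'}(X,A')$, with
$$d\phi=-(-1)^{|\phi|}\phi\circ d,\qquad
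  \theta\phi=-(-1)^{|\phi|}\phi\circ\theta.$$
Then $\theta^2=0$ and
$(d\circ\theta+\theta\circ d)\phi=W\phi-\phi W'$.

The underlying complex of bimodules is $\RHom_{A'}(\sB_\sigma,A')$. By
\ref{sec:R:B}.(1) and \cite{Ri91}, it is perfect on each side and is
inverse to $\sB_\sigma$ under the derived tensor product. Thus $X^\vee$
is a finite kernel from $A'$ to $A$. The two composites of $X$ and
$X^\vee$ have cohomology $A$ and $A'$, concentrated in degree $0$. By
\ref{sec:pre:dg}.(1), they are the unit kernels.
\end{proof}

We define $\CR_-(\bl,\sigma)$ to be the inverse of
$\CR_+(\sigma(\bl),\sigma^{-1})$.

\subsection{Categorification theorem}\label{sec:R:cat}

By Lemma \ref{lem:ker} and Section \ref{sec:mod:P}, the kernels
$\CR_\pm(\bl,\sigma)$ induce functors $\D_\bl\to\D_{\sigma(\bl)}$ and
$\CP_\bl\to\CP_{\sigma(\bl)}$.

\begin{thm}\label{thm:R}
Let $N$ satisfy \eqref{eqn:N} and let $\bl$ be any sequence of dominant
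weights. The functors $\CR_\pm(\bl,\sigma)$ are equivalences, and there
are isomorphisms
\begin{enumerate}
\setlength{\itemsep}{.4ex}
\item
$\CR_\pm(\sigma_2(\bl),\sigma_1)\circ\CR_\pm(\bl,\sigma_2)\cong
\CR_\pm(\bl,\sigma_1\sigma_2)$, if
$\ell(\sigma_1\sigma_2)=\ell(\sigma_1)+\ell(\sigma_2)$;

\item
$\CR_\pm(\s(\bl),\sigma^{-1})\circ\CR_\mp(\bl,\sigma)\cong\Id$;

\item
$\G\circ\CR_\pm(\bl,\sigma)\cong\CR_\pm(\bl,\sigma)\circ\G$, for
$\G\in\{\K_i,\E_i,\F_i\}$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove these isomorphisms for the kernels. Part (2) is Proposition
\ref{prop:inv}. By passing to inverses, it suffices to prove (1) and
(3) for $\CR_+$.

By \ref{sec:R:B}.(2), the composite in (1) has cohomology
$\sB_{\sigma_1\sigma_2}$, concentrated in degree $0$. So (1) follows
from \ref{sec:pre:dg}.(1).

Part (3) is clear for $\K_i$. The Koszul model of $\F_i$ is projective
on each side, so both composites with $\sB_\sigma$ are ordinary tensor
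products. They are
$$\kappa_{\C[x]}(\sF_i\sB_\sigma)\sh{c_i}\quad\text{and}\quad
  \kappa_{\C[x]}(\sB_\sigma\sF_i)\sh{c_i},$$
by which we mean the cones of $x$ with $\theta$ given by $x^{N_i-1}$.
The isomorphism in \ref{sec:R:B}.(3) commutes with $x$, and hence with
both $d$ and $\theta$. The same argument applies to $\E_i$.
\end{proof}

\begin{cor}\label{cor:R}
Suppose that the $\lambda_k$ are restricted, or that the type is $sl_2$
and all $\lambda_k\le2N-1$. Then the equivalences $\CR_+(\bl,\sigma)$
induce a system of $R$-matrices on the $u_\BO$-modules
$$K_0(\D_\bl)\cong\BO\otimes_\A\Lambda^*_\bl,$$
namely the specialization of the system $R(\bl,\sigma)$. In particular,
for every root of unity $\xi\ne\pm1$, they categorify the $R$-matrices
on the tensor products $L_\xi(d_1)\otimes\cdots\otimes L_\xi(d_l)$ of
Corollary \ref{cor:sl2}.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:main} or Proposition \ref{prop:sharp} with
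Lemma \ref{lem:ker}(1) and \ref{sec:R:B}.(4). The relation
\eqref{eqn:braid} is induced by Theorem \ref{thm:R}(1).
\end{proof}

For arbitrary dominant weights a weaker statement remains. Let
$\CP^\circ_\bl\subset\CP_\bl$ be the smallest family of strictly full
triangulated subcategories which contains the objects $Q_\bw$ and is
stable under grading shifts and under the functors $\E_i,\F_i,\CR_\pm$.

\begin{prop}
The image of $K_0(\CP^\circ_\bl)$ under $\cl$ spans the submodule
$Z_\xi(\lambda_1)\otimes\cdots\otimes Z_\xi(\lambda_l)$ of
$\Lambda_{\bl,\xi}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:span}, the classes of the $Q_\bw$ span this
submodule. It remains to see that the $R$-matrices and their inverses
preserve these submodules. It suffices to treat two factors.

The universal $R$-matrix is triangular. So, according to the
convention, either the braiding or the inverse braiding sends
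$a\otimes v_\mu$ to a multiple of $v_\mu\otimes a$ for every weight
vector $a$. By the proof of Lemma \ref{lem:span}, the $F_i$ generate
$Z_\xi(\lambda)\otimes Z_\xi(\mu)$ from $Z_\xi(\lambda)\otimes v_\mu$.
Hence this module isomorphism maps $Z_\xi(\lambda)\otimes Z_\xi(\mu)$
into $Z_\xi(\mu)\otimes Z_\xi(\lambda)$. It maps onto, since the weight
spaces have equal finite dimensions.
\end{proof}

\begin{exam}
For $sl_2$ and $d\ge N-1$, the module $Z_\xi(d)$ is the $N$-dimensional
baby Verma module. The proposition realizes tensor products of these
modules, with their $R$-matrices, as quotients of
$K_0(\CP^\circ_\bd)_\xi$.
\end{exam}

\end{document}
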